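# Spatially asymptotic S-matrix beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the spatially asymptotic S-matrix of the general boundary formulation in any local quantum field theory with a mass gap and an isolated scalar particle. No perturbative expansion is used, and the interaction is switched off neither in space nor in time. In four spacetime dimensions, the amplitude of a coherent state on the hypercylinder of radius $R$ differs from the Haag–Ruelle S-matrix element by $O(R^{-1/2})$. The same bound holds, with one constant, for all regions of size $R$ in a class that includes balls, diamonds and slabs with timelike walls. A bounded, spatially localized interaction that acts at all times and has bound states may be added. For particles with distinct velocities the error decays faster than any power of $R$, in every dimension.

## I. Introduction

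The general boundary formulation (GBF) of quantum theory [2] attaches states to the boundary of a spacetime region and amplitudes to the region. The boundary may be timelike and connected. For this to be a description of quantum field theory, the amplitudes of large regions must reproduce the S-matrix, whatever the shape of the region.

Colosi and Oeckl [1] tested this on the solid hypercylinder $\mathbb R\times B^3_R$. They computed the amplitude of a boundary coherent state for the Klein–Gordon field with a source and generated interactions by functional differentiation. The result agreed with the conventional S-matrix. Their argument is one of formal power series. It assumes at first that the interaction vanishes outside the hypercylinder, and removes this assumption without an estimate. They also conjectured that balls, diamonds and pairs of timelike hyperplanes give the same limit.

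The construction has since been carried to curved spacetimes [3]. Boundary states have been recast as observables on the boundary [4], and evanescent modes have been included [5]. In these works interactions remain perturbative. In a related line going back to [7], Jain et al. [6] wrote the S-matrix as a time-ordered correlator of Klein–Gordon fluxes through a large cutoff surface. They argued heuristically that the shape of the surface is immaterial.

Outside perturbation theory, the S-matrix is provided by Haag–Ruelle theory [8], and Hepp [9] proved the LSZ reduction formula in that setting. Recent accounts are [10, 11]. These results concern limits at large time. Moreover, the reduction formula is established there for finitely many wave packets with disjoint momentum supports. A coherent state contains arbitrarily many particles in the *same* wave packet, so the amplitudes of [1] are not covered.

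In this paper we define the amplitude $\rho_\chi$ of a region $\chi$ as a matrix element of a unitary operator built from the interacting field on the boundary. For the free field with a source, the definition reproduces the formula of [1]. Our main result is that in $d\ge3$ space dimensions

$$|\rho_\chi-\mathcal S|\le c\,R^{1-d/2},\tag{1}$$

where $\mathcal S$ is the exact S-matrix element between coherent states and $R$ is the size of the region. The constant does not depend on the shape. This gives the equivalence of [1] without perturbation theory and, for the amplitudes defined here, proves the conjecture on other shapes. We know of no earlier proof of either statement.

The proof keeps the time-ordered exponential intact. Because it is unitary, it can be compared by Cook's method with an explicit approximate coherent state, and the errors simply add. Comparison with coherent states is familiar from the classical limit [13], and the commutator expansion we use is that of quantum central limit theorems [12].

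Section II fixes the setting and Section III describes the conventional S-matrix in it. Section IV defines the amplitudes of general regions and of the hypercylinder. Section V contains the central estimate. Section VI establishes the equality of the asymptotic amplitudes, and Section VII concludes. Appendix A proves the commutator bounds. Appendix B constructs interpolating operators and treats bound states.

## II. Interacting massive fields in Minkowski spacetime

### A. The theory

Spacetime has dimension $d+1$, with $d\geq1$. A theory consists of von Neumann algebras $\mathfrak A(O)$ on a Hilbert space $\mathcal H$, one for each double cone $O$. They increase with $O$ and commute at spacelike separation. A continuous unitary representation of the proper orthochronous Poincaré group acts covariantly, with Hamiltonian $H$. We make the usual assumptions of Haag–Ruelle theory:

- There is an invariant unit vector $\Omega$, cyclic for the local operators. On $\Omega^\perp$ the energy-momentum spectrum lies in $\{p^2\ge m_0^2,\ p^0>0\}$, with $m_0>0$.
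- The hyperboloid $p^2=m^2$ is isolated in the spectrum, and its spectral subspace $\mathcal H_1$ carries the irreducible representation of spin zero.

Thus $\mathcal H_1=L^2(\mathbb R^d,\widetilde{dk})$, where $\widetilde{dk}=d^dk/((2\pi)^d2E_k)$ and $E_k=\sqrt{k^2+m^2}$. Other particles may be present. No Lagrangian, smallness of coupling or asymptotic completeness is assumed.

We write $X(t,x)$ for the translate of an operator $X$, and $\langle X\rangle=\langle\Omega,X\Omega\rangle$. Let $O_r$ be the double cone of radius $r$ at the origin. A norm-bounded family of operators is *almost local* if $\operatorname{dist}(X,\mathfrak A(O_r))\le c_nr^{-n}$ for all $n$, with $c_n$ common to the family. An almost local $X$ is *regular* if the Fourier transform of $X(t,x)$ has compact support. Its spacetime derivatives then exist in norm and are regular.

Fix an arbitrary momentum bound $k_0$ and a real even $\lambda\in C_c^\infty(\mathbb R^d)$ equal to $1$ for $|k|\le k_0$. Appendix B provides a regular $B$ with

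$$B^*\Omega=\lambda\in\mathcal H_1,\qquad B\Omega=0,\qquad B(t,x)B^*(t',x')\Omega\in\mathbb C\Omega.\tag{2}$$

As the *field* we take any regular self-adjoint $A$ with $A\Omega=\lambda$, for example $B+B^*$. Put $K=\Box+m^2$ and $J=KA$. In general $J\neq0$, but $A\Omega=\lambda$ implies

$$J\Omega=0,\qquad\langle[A(t,x),A(t,y)]\rangle=0,\qquad\langle[A(t,x),\dot A(t,y)]\rangle=i\kappa(x-y),\tag{3}$$

where $\kappa(x)=(2\pi)^{-d}\int d^dk\,\lambda(k)^2e^{ikx}$ is a real even Schwartz function.

### B. Interactions confined in space

Besides the translation invariant interaction contained in $H$, we allow one that is concentrated near the spatial origin and need never be switched off. Let $V_t$, $t\in\mathbb R$, be a strongly continuous almost local family of self-adjoint operators. The full Hamiltonian is $H+V_t$. Define

$$V(t)=e^{iHt}V_te^{-iHt},\qquad\dot\Gamma(t)=-iV(t)\Gamma(t),\qquad\Gamma(0)=1.\tag{4}$$

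The Heisenberg field is then $\Gamma(t)^*A(t,x)\Gamma(t)$.

The role of the vacuum passes to states that do not spread. Let $\mathcal B_\pm$ be the space of vectors $\Psi$ such that, for all sufficiently large $\pm t$,

$$\Gamma(t)\Psi=C(t)\Omega,\qquad C(t)=e^{iHt}C_te^{-iHt},\tag{5}$$

with $C_t$ an almost local family. If $V_t$ is eventually a constant $V$, every isolated eigenvalue of $H+V$ of finite multiplicity yields such vectors (Appendix B). The translation invariant case is $V=0$, $\Gamma=C=1$, $\Psi=\Omega$.

### C. Wave packets

For $\eta\in C_c^\infty(\{|k|<k_0\})$ define the real Klein–Gordon solution

$$f_\eta=f_\eta^++\overline{f_\eta^+},\qquad f^+_\eta(t,x)=\int\widetilde{dk}\,\eta(k)e^{-iE_kt+ikx}.\tag{6}$$

We call a function $u(t,x)$ a *packet* if

$$\|u(t,\cdot)\|_q\le c\,(1+|t|)^{d/q-d/2},\qquad q=1,2,\infty.\tag{7}$$

A packet is *concentrated* on a compact set $\Sigma$ of velocities if, for every neighborhood $\Sigma'$ of $\Sigma$ and every $n$, we have $|u(t,x)|\le c_n(1+|t|+|x|)^{-n}$ for $x\notin t\Sigma'$. By stationary phase [16], $f_\eta^+$ and all its derivatives are packets concentrated on $\{k/E_k:k\in\operatorname{supp}\eta\}$. This set lies in the open unit ball.

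Write $X[u]=\int d^dx\,u(t,x)X(t,x)$. Let $X,Y,Z$ be regular, and let $C(t)$ come from any almost local family as in (5). With $T=[X[u],Y[u']]$, Appendix A proves

$$\|[X[u],C(t)]\|\le c\|u\|_\infty,\tag{8a}$$
$$\|(X[u]-\langle X[u]\rangle)\Omega\|\le c\|u\|_2,\tag{8b}$$
$$\|[X[u],[Y[u'],Z[u'']]]\|\le c\|u\|_\infty\|u'\|_\infty\|u''\|_1,\tag{8c}$$
$$\|(T-\langle T\rangle)C(t)\Omega\|\le c\|u\|_\infty(\|u'\|_2+\|u'\|_\infty).\tag{8d}$$

For packets, the right-hand sides of (8a), (8c) and (8d) are all $O(|t|^{-d/2})$.

We also use the following *separation property*. If $u,u'$ are concentrated on disjoint sets, then $\|[X[u],Y[u']]\|=O(|t|^{-\infty})$, meaning decay faster than any power. If the set of $u$ omits $0$, then $\|[X[u],C(t)]\|=O(|t|^{-\infty})$. Both statements remain true when $X[u]$ is replaced by $[Z[u''],X[u]]$ with $u''$ bounded.

## III. Conventional S-matrix

### A. Particle states

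For $V=0$ this subsection is the Haag–Ruelle construction, in a form close to [17]. We give the argument because we need it with $V$ present. For $\zeta\in C_c^\infty(\{|k|<k_0\})$ put

$$b_t^*(\zeta)=B^*[f^+_{2E\zeta}].\tag{9}$$

By (2), $b_t^*(\zeta)\Omega=\zeta$, $b_t(\zeta)\Omega=0$ and $b_t(\zeta)b_t^*(\zeta')\Omega=\langle\zeta,\zeta'\rangle\Omega$. The norms of these operators grow at most polynomially in $t$.

Call $\zeta_1,\dots,\zeta_n$ *separated* if their supports are pairwise disjoint and omit $0$. For such functions and $\Psi\in\mathcal B_\pm$ set

$$W_\pm(\zeta_1\cdots\zeta_n\otimes\Psi)=\lim_{t\to\pm\infty}\Gamma(t)^*b_t^*(\zeta_1)\cdots b_t^*(\zeta_n)\Gamma(t)\Psi.\tag{10}$$

The time derivative of the right-hand side has terms containing $[V(t),b_t^*(\zeta_i)]$ and terms containing $\dot b_t^*(\zeta_i)$. The former are $O(|t|^{-\infty})$ by separation. In the latter, use (5) and commute $\dot b_t^*(\zeta_i)$ to the right at a cost $O(|t|^{-\infty})$. It then annihilates $\Omega$. So the limit exists and is approached faster than any power.

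In an inner product of two such vectors, move the first annihilation operator $b_t(\zeta_1)$ to the right. The term in which it reaches $C(t)\Omega$ is negligible. Each other term contains a commutator $[b_t(\zeta_1),b_t^*(\zeta_j')]$. By separation this can be moved onto $\Omega$, where it gives $\langle\zeta_1,\zeta_j'\rangle$. Induction yields the Fock inner product times $\langle\Psi,\Psi'\rangle$.

Separated products $\zeta_1\cdots\zeta_n=a^\dagger(\zeta_1)\cdots a^\dagger(\zeta_n)|0\rangle$ are total in the Fock space $\mathcal F$ over $L^2(\{|k|<k_0\},\widetilde{dk})$. Hence $W_\pm$ extend to isometries $\mathcal F\otimes\overline{\mathcal B_\pm}\to\mathcal H$, and the S-matrix is $W_+^*W_-$.

### B. Coherent states

Let $\psi_\eta=e^{-\|\eta\|^2/2}e^{a^\dagger(\eta)}|0\rangle$. For unit vectors $\Psi_1\in\mathcal B_-$ and $\Psi_2\in\mathcal B_+$, the quantity to be recovered from the boundary is

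$$\mathcal S=\langle W_+(\psi_{\eta_2}\otimes\Psi_2),\,W_-(\psi_{\eta_1}\otimes\Psi_1)\rangle.\tag{11}$$

For a real function $v$ define the bounded self-adjoint operator

$$Q_t(v)=A[\dot v]-\dot A[v].\tag{12}$$

Inserting (6) gives $iQ_t(f_\eta)\Omega=\eta$. Taylor's formula gives, for bounded $X$ and bounded self-adjoint $Q$,

$$\|e^{-isQ}Xe^{isQ}-X+is[Q,X]\|\le\tfrac12s^2\|[Q,[Q,X]]\|.\tag{13}$$

We show that for every unit vector $\Psi\in\mathcal B_\pm$,

$$\Phi^0(t):=\Gamma(t)^*e^{iQ_t(f_\eta)}\Gamma(t)\Psi\ \longrightarrow\ W_\pm(\psi_\eta\otimes\Psi)\qquad(t\to\pm\infty).\tag{14}$$

Put $Q=Q_t(f_\eta)$ and $\Theta(s)=e^{isQ}C(t)\Omega$ for $0\le s\le1$. We have $\langle[Q,b_t(\zeta)]\rangle=i\langle\zeta,\eta\rangle$. Apply (13) to $X=b_t(\zeta)$, and estimate the three resulting terms by (8a), (8d) and (8c). This gives

$$b_t(\zeta)\Theta(s)=s\langle\zeta,\eta\rangle\Theta(s)+O(|t|^{-d/2}).\tag{15}$$

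By (8a), $iQC(t)\Omega=b_t^*(\eta)C(t)\Omega+O(|t|^{-d/2})$. So $G(s)=\langle C(t)\Omega,\Theta(s)\rangle$ satisfies

$$G'(s)=-\langle C(t)\Omega,b_t(\eta)\Theta(s)\rangle+O(|t|^{-d/2})=-s\|\eta\|^2G(s)+O(|t|^{-d/2}),$$

with $G(0)=1$. Therefore $G(1)\to e^{-\|\eta\|^2/2}$.

The approximants in (10) are bounded in norm. We may thus use (15) to remove their creation operators one at a time, obtaining

$$\langle W_\pm(\zeta_1\cdots\zeta_n\otimes\Psi),\Phi^0(t)\rangle\to e^{-\|\eta\|^2/2}\prod_i\langle\zeta_i,\eta\rangle=\langle\zeta_1\cdots\zeta_n,\psi_\eta\rangle.$$

By totality, $\langle W_\pm(\psi_\eta\otimes\Psi),\Phi^0(t)\rangle\to1$. Both vectors have norm one, so (14) follows.

## IV. General boundaries and the hypercylinder

### A. Regions and amplitudes

Fix a constant $\Lambda$. A *region of size* $R\ge1$ is a Borel function $\chi:\mathbb R^{1+d}\to[0,1]$ with three properties:

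1. $\chi(t,x)=1$ whenever $|t|\le R$ and $|x|\le R$.
2. For each $x$, $\chi$ is $C^2$ in $t$, with $|\dot\chi|,|\ddot\chi|\le\Lambda$.
3. The set $\{x:|x|\le|t|,\ \chi(t,x)>0\}$ has volume $o(|t|^d)$ as $|t|\to\infty$.

The third property says that free particles eventually leave the region. No spatial regularity is required. The sharp indicator functions of a solid hypercylinder and of a slab $|x^1|\le R$ qualify. So does the indicator of any bounded Borel set containing $\{|t|\le R+1,\ |x|\le R\}$, once it is averaged in time with a fixed bump function supported in $[-1,1]$. This covers balls and diamonds, corners included. Time intervals are handled in the same way.

Following [4, 6], we represent a boundary state by an observable on the boundary. Given $\eta_1,\eta_2$, put $v=\chi f_{\eta_1}$ for $t<0$ and $v=\chi f_{\eta_2}$ for $t>0$. On each half line define

$$L(t)=F(t)-\gamma(t),\qquad F=A[\ddot v]+\big((m^2-\Delta)A\big)[v],\qquad\gamma=\tfrac12\int d^dx\,\big(\ddot v+v(m^2-\Delta)\big)(\kappa*v).\tag{16}$$

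In the sense of distributions, $F=\int d^dx\,(Kv)A$ and $\gamma=\frac12\int d^dx\,(Kv)(\kappa*v)$. The distribution $Kv$ vanishes wherever $\chi$ is locally constant, so it lives on the boundary.

The real number $\gamma$ does not depend on the interaction and contributes only a phase. For $\kappa=\delta$, $\int L\,dt$ is formally the change of the free action under $A\to A-v$, a combination also used in [14].

Let $U$ be the unitary time-ordered exponential defined by

$$\partial_tU(t,s)=i\,\Gamma(t)^*L(t)\Gamma(t)\,U(t,s),\qquad U(s,s)=1.\tag{17}$$

The amplitude of the region is

$$\rho_\chi=\lim_{t_1\to-\infty,\ t_2\to+\infty}\langle\Psi_2,U(t_2,t_1)\Psi_1\rangle.\tag{18}$$

The existence of this limit is shown below.

### B. The hypercylinder

On the hypercylinder there is a definition that makes no division into past and future. Let $d=3$ and $p=\sqrt{E^2-m^2}$. We use the conventions of [1] for the spherical harmonics $Y_l^\nu$ and the spherical Bessel functions $j_l$ and $h_l=j_l+in_l$.

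A coherent state of [1] is labeled by functions $\xi_{l\nu}(E)$. We take finitely many of them nonzero, each in $C_c^\infty(\{m<|E|<E_{k_0}\})$. Define

$$\hat\xi=\int dE\sum_{l,\nu}\frac p{2\pi}\xi_{l\nu}(E)\,j_l(pr)\,e^{iEt}Y_l^{-\nu},\qquad u_\xi=\operatorname{Re}\int dE\sum_{l,\nu}\frac p{2\pi}\xi_{l\nu}(E)\,\overline{h_l}(pr)\,e^{iEt}Y_l^{-\nu}.\tag{19}$$

The isomorphism of state spaces in [1] assigns to $\xi$ the pair $(\eta_1,\eta_2)$ determined by $\hat\xi=f_{\eta_1}^++\overline{f_{\eta_2}^+}$. The function $u_\xi$ is a real solution for $r>0$.

With an integral over the directions $\omega$, set

$$\sigma_t(u,X)=R^2\int_{S^2}d\omega\,(X\partial_ru-u\,\partial_rX)\big|_{r=R},\qquad L_\xi(t)=\sigma_t\big(u_\xi,\ A+\tfrac12\kappa*(1_{r>R}u_\xi)\big).\tag{20}$$

The hypercylinder amplitude is

$$\rho_R(\xi)=\Big\langle\Psi_2,\ \mathrm T\exp\Big(i\int_{-\infty}^\infty dt\,\Gamma(t)^*L_\xi(t)\Gamma(t)\Big)\Psi_1\Big\rangle.\tag{21}$$

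At fixed $R$ the norm of $L_\xi(t)$ decays rapidly in $t$, so the Dyson series converges in norm. Only $A$ and $\partial_rA$ at $r=R$ enter. Incoming and outgoing particles differ only in the sign of $E$.

### C. Free theory with source

We check that this definition extends the one in [1]. The check uses the Gaussian formulas of that paper and is not needed in the proofs.

Take the free field $\phi$ for $A$, so that $\kappa=\delta$, and smooth the wall with a radial profile $\chi(r)$. Put $g=(1-\chi)u_\xi$ and $\mu_\partial=-Kg$. Then (20) becomes $L_\xi=\int d^3x\,\mu_\partial(\phi+\frac12g)$. Add a source $\mu$ supported where $\chi=1$. The vacuum amplitude is

$$\exp\Big(\tfrac i2\int(\mu_\partial+\mu)G_F(\mu_\partial+\mu)+\tfrac i2\int\mu_\partial g\Big),$$

where $G_F$ is the Feynman propagator with $KG_F=\delta$.

Now $K(\hat\xi-g)=\mu_\partial$, and outside the wall $\hat\xi-g$ contains only the functions $h_l$. This is the spatial form of the Feynman boundary condition found in [1], so $G_F\mu_\partial=\hat\xi-g$. Also $\int\mu_\partial\hat\xi=\int dt\,\sigma_t(u_\xi,\hat\xi)$, which is evaluated with the Wronskian $j_ln_l'-j_l'n_l=z^{-2}$. The amplitude becomes

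$$\exp\Big(\int dE\sum_{l,\nu}\frac p{8\pi}\big(\xi_{l\nu}(E)\xi_{l,-\nu}(-E)-|\xi_{l\nu}(E)|^2\big)+i\int\mu\hat\xi+\frac i2\int\mu G_F\mu\Big).\tag{22}$$

This is exactly the hypercylinder amplitude with source in [1], from which all perturbative amplitudes there are derived.

## V. Asymptotic amplitude of a general region

Fix a half line $\pm t>0$, a unit vector $\Psi\in\mathcal B_\pm$, and $v=\chi f_\eta$. By property 2, the functions $v,\dot v,\ddot v$ are packets, with constants independent of $\chi$. Put

$$Q=Q_t(v),\qquad\Phi(t)=\Gamma(t)^*e^{iQ}\Gamma(t)\Psi.$$

This vector approximates a coherent state of those particles that are inside the region at time $t$. We show that it almost solves (17).

For large $|t|$, equations (4), (5) and (17) give

$$\frac d{dt}\big(U(0,t)\Phi(t)\big)=U(0,t)\Gamma(t)^*\big(i[V(t),e^{iQ}]+e^{iQ}\mathcal D\big)C(t)\Omega,\tag{23}$$

where, by Duhamel's formula,

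$$\mathcal D=e^{-iQ}\Big(\frac d{dt}e^{iQ}\Big)-ie^{-iQ}Le^{iQ}=i\int_0^1ds\,e^{-isQ}\dot Qe^{isQ}-ie^{-iQ}Fe^{iQ}+i\gamma.\tag{24}$$

Differentiating (12) gives $\dot Q=A[\ddot v]-\ddot A[v]=F-N$, with $N=J[v]$. Insert this in (24) and expand by (13). The terms linear in $F$ cancel, leaving

$$\mathcal D=-iN-\tfrac12[Q,N]-\tfrac12[Q,F]+i\gamma+\mathcal R.$$

The remainder is bounded by the double commutators of $Q$ with $F$ and with $N$. Hence $\|\mathcal R\|=O(|t|^{-d/2})$ by (8c).

From (3) we have $\langle[Q,F]\rangle=2i\gamma$. Also $N$ is self-adjoint and $N\Omega=0$, so $\langle[Q,N]\rangle=0$. Therefore

$$\mathcal D=-iN-\tfrac12\big([Q,N]-\langle[Q,N]\rangle\big)-\tfrac12\big([Q,F]-\langle[Q,F]\rangle\big)+\mathcal R.\tag{25}$$

Apply this to $C(t)\Omega$. The first term gives $-i[N,C(t)]\Omega$, which is $O(|t|^{-d/2})$ by (8a). The next two terms are $O(|t|^{-d/2})$ by (8d). Finally, $\|[V(t),e^{iQ}]\|\le\|[V(t),Q]\|=O(|t|^{-d/2})$ by (8a). The remaining factors in (23) are unitary, so

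$$\Big\|\frac d{dt}\big(U(0,t)\Phi(t)\big)\Big\|\le c\,|t|^{-d/2},\tag{26}$$

with $c$ independent of $\chi$. For $d\ge3$ this is integrable at infinity.

By property 3, the sup bound in (7) and the rapid decay of $f_\eta$ for $|x|\ge|t|$, both $\|v\|_2$ and $\|\dot v\|_2$ tend to zero. Here we use that $\dot\chi=0$ wherever $\chi=0$. Since $\langle Q\rangle=0$, the bounds (8a) and (8b) give

$$\|\Phi(t)-\Psi\|\le\|QC(t)\Omega\|\le c\big(\|v\|_2+\|\dot v\|_2+|t|^{-d/2}\big)\to0.$$

Thus for $d\ge3$ the limit $\Psi^\chi_\pm=\lim_{t\to\pm\infty}U(0,t)\Psi$ exists. Integrating (26), for $R$ large enough that (5) holds at $|t|\geq R$, we obtain

$$\|\Psi^\chi_\pm-U(0,\pm R)\Phi(\pm R)\|\le cR^{1-d/2}.\tag{27}$$

In particular (18) exists and equals $\langle(\Psi_2)^\chi_+,(\Psi_1)^\chi_-\rangle$.

## VI. Equality of asymptotic amplitudes

### A. General regions

We now prove the main result.

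*Let $d\ge3$, let $\eta_1,\eta_2\in C_c^\infty(\{|k|<k_0\})$, and let $\Psi_1\in\mathcal B_-$, $\Psi_2\in\mathcal B_+$ be unit vectors. There is a constant $c$ such that for every $R\geq1$ and every region $\chi$ of size $R$, the amplitude (18) and the S-matrix element (11) satisfy $|\rho_\chi-\mathcal S|\le cR^{1-d/2}$.*

Both quantities have modulus at most one, so we may assume $R$ large.

The derivation of (26) did not use property 3. It therefore applies to $\chi\equiv1$, for which $L=0$, $U=1$ and $\Phi=\Phi^0$. Together with (14) this gives

$$\|\Phi^0(\pm R)-W_\pm(\psi_\eta\otimes\Psi)\|\le cR^{1-d/2}.\tag{28}$$

For $|t|\le R$, the function $v-f_\eta=(\chi-1)f_\eta$ is supported in $|x|\ge R\ge|t|$. There $f_\eta$ and its derivatives are $O(|x|^{-\infty})$. So $v-f_\eta$ and its first two time derivatives are $O(R^{-\infty})$ in $L^1$, uniformly in $\chi$. Since $Kf_\eta=0$, only this difference contributes to $Kv$, and $\|L(t)\|=O(R^{-\infty})$ for $|t|\le R$. Consequently,

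$$\|U(0,\pm R)-1\|+\|Q_{\pm R}(v)-Q_{\pm R}(f_\eta)\|=O(R^{-\infty}).\tag{29}$$

Combining (27), (28) and (29), we find

$$\|\Psi^\chi_\pm-W_\pm(\psi_\eta\otimes\Psi)\|\le cR^{1-d/2}.\tag{30}$$

Taking the inner product of the outgoing and incoming vectors proves (1).

Equation (30) says more than (1): the boundary observables prepare the exact scattering states in norm. The limit is independent of the choice of $A$. Since coherent states are total in $\mathcal F$ and $k_0$ is arbitrary, the limit determines the whole S-matrix of the particle in question.

### B. The hypercylinder

Let $d=3$ and $\chi=1_{r\le R}$, and let $(\eta_1,\eta_2)$ correspond to $\xi$. Write $f=f_{\eta_1}$ for $t<0$ and $f=f_{\eta_2}$ for $t>0$. Green's identity turns (16) into $L=\sigma_t(f,A-\frac12\kappa*(\chi f))$. Since $\kappa*f=f$ and $\sigma_t(f,f)=0$,

$$L(t)=\sigma_t\big(f,\ A+\tfrac12\kappa*(1_{r>R}f)\big).$$

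This is (20) with $f$ in place of $u_\xi$.

For $t<0$, the relation $2j_l=h_l+\overline{h_l}$ gives

$$u_\xi-f=\operatorname{Re}\sum_{l,\nu}Y_l^{-\nu}\Big(\int_{E>0}dE\,\frac p{2\pi}\xi_{l\nu}\overline{h_l}(pr)e^{iEt}-\int_{E<0}dE\,\frac p{2\pi}\xi_{l\nu}h_l(pr)e^{iEt}\Big).$$

The function $h_l(z)$ is $e^{iz}$ times a polynomial in $1/z$. The phases of the two integrals are therefore $Et-pr$ and $Et+pr$. In both cases the $E$-derivative of the phase is $-(|t|+r|E|/p)$, of modulus at least $|t|+r$. Repeated integration by parts shows that $u_\xi-f$ and its derivatives are $O((|t|+r)^{-\infty})$ for $r\ge1$. For $t>0$ the two signs of $E$ exchange roles and the conclusion is the same.

It follows that $\int dt\,\|L_\xi(t)-L(t)\|=O(R^{-\infty})$. This integral bounds the distance between the two time-ordered exponentials. By (1),

$$\boxed{\ \rho_R(\xi)=\langle W_+(\psi_{\eta_2}\otimes\Psi_2),\,W_-(\psi_{\eta_1}\otimes\Psi_1)\rangle+O(R^{-1/2}).\ }\tag{31}$$

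So the isomorphism of state spaces found in [1] identifies the spatially asymptotic amplitude with the exact S-matrix.

### C. Particle states in any dimension

For separated particles the error is much smaller, and the restriction on $d$ disappears. This part is a boundary version of Hepp's theorem [9] and makes the flux formula of [6] precise.

Let $d\ge1$, let $\zeta_1,\dots,\zeta_n$ be separated, and put $\eta=\sum_is_i\zeta_i$ with $s_i$ real. Assume that the support of $\chi$ is bounded in space or in time. Then $\|L(t)\|$ and $\|Q_t(v)\|$ decay rapidly, so $U(0,\pm\infty)$ exists in norm and is smooth in $s$. We show that, uniformly over such regions of size $R$,

$$\partial_{s_1}\cdots\partial_{s_n}U(0,\pm\infty)\Psi\big|_{s=0}=W_\pm(\zeta_1\cdots\zeta_n\otimes\Psi)+O(R^{-\infty}).\tag{32}$$

For $I\subset\{1,\dots,n\}$, let a subscript $I$ denote the derivative $\prod_{i\in I}\partial_{s_i}$ at $s=0$. Apply these derivatives to (23). The operators $U(0,t)_I$ and $(e^{iQ})_I$ are polynomially bounded in $t$, uniformly in $\chi$. By separation, $[V(t),e^{iQ}]_I=O(|t|^{-\infty})$. For $\mathcal D$ there are three cases:

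- $\mathcal D_\emptyset=0$.
- $\mathcal D_{\{i\}}=-iN_{\{i\}}$, and $N_{\{i\}}C(t)\Omega=[N_{\{i\}},C(t)]\Omega=O(|t|^{-\infty})$.
- For $|I|\ge2$, expanding (24) writes $\mathcal D_I$ as $i\gamma_I$ plus nested commutators. The innermost commutator always involves two different packets, and $\gamma_I$ pairs two different packets through a Schwartz kernel. So $\mathcal D_I=O(|t|^{-\infty})$.

Thus the time derivative of $(U(0,t)\Phi(t))_I$ is $O(|t|^{-\infty})$, uniformly in $\chi$. Take $I=\{1,\dots,n\}$ and integrate from $\pm R$ to $\pm\infty$. At infinity $\Phi_{I'}\to0$ for every nonempty $I'$, which leaves the left-hand side of (32).

At $t=\pm R$, the estimates leading to (29) also hold for the $s$-derivatives. Up to $O(R^{-\infty})$ we are left with the symmetrized product of the operators $iQ_t(f_{\zeta_i})$, applied to $C(t)\Omega$ and followed by $\Gamma(t)^*$. Each difference $iQ_t(f_{\zeta_i})-b_t^*(\zeta_i)$ annihilates $\Omega$ and commutes with the other factors up to $O(R^{-\infty})$. The vector therefore equals the approximant in (10) up to $O(R^{-\infty})$, and (32) follows.

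Taking inner products, the mixed derivatives of $\rho_\chi$ give the many-particle S-matrix elements with error $O(R^{-\infty})$. The incoming packets need not be separated from the outgoing ones.

## VII. Conclusions and Outlook

The equivalence of the spatial and temporal S-matrices follows from locality and an isolated mass shell in a theory with a gap. The interaction need not become weak at any distance or at any time. It is enough that the wave packets have spread by the time they meet the boundary. This is also why the shape of the boundary drops out.

The results apply to constructed interacting models. Weakly coupled $P(\phi)_2$ theories satisfy the assumptions of Section II A and scatter nontrivially [15], so (32) holds for them with no cutoff on the interaction. In four dimensions, (31) holds for a free field with a permanent nonlinear potential $V=\int d^3x\,g(x)\mathcal V(\phi_\epsilon(x))$. Here $g\in C_c(\mathbb R^3)$ is real, $\mathcal V$ is real, bounded and continuous, and $\phi_\epsilon$ is the field smeared with a real compactly supported test function. If $\|V\|<m/2$, the isolated ground state of $H+V$ supplies $\Psi_1$ and $\Psi_2$. For translation invariant interactions in four dimensions, (31) applies to any theory satisfying the assumptions. We do not construct such a theory.

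Several questions remain open. The bound (26) is not integrable for $d\le2$, so there we obtain particle amplitudes but not coherent ones. We do not know whether the exponent in (1) is optimal. Evanescent boundary states and the GBF composition rule at finite size are not treated. Finally, an interaction $V_t$ that radiates forever may have no vectors of the form (5). Such a case would require a different reference state outside the hypercylinder.

## Appendix A: Commutator and cluster estimates

Conjugating with $e^{iHt}$, we may set $t=0$. If $X$ and $C$ belong to almost local families, approximate both in $\mathfrak A(O_{|x|/3})$. Locality gives

$$\|[X(0,x),C]\|\le c_n(1+|x|)^{-n}.\tag{A1}$$

Integration against $u$ proves (8a). The first two separation statements also follow, because disjoint velocity sets, and a velocity set and the origin, move apart linearly in $|t|$.

For (8b) we need only that $X$ is almost local and that $X\Omega$ has energy at most some $E_*$. Choose a Schwartz function $w$ such that $\int ds\,w(s)e^{isE}$ equals $1$ on $[m_0,E_*]$ and $0$ on $(-\infty,0]$. Then $X_+=\int ds\,w(s)X(s,0)$ is almost local and satisfies

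$$X_+\Omega=(X-\langle X\rangle)\Omega,\qquad X_+^*\Omega=0.$$

By (A1) and Young's inequality,

$$\|X_+[u]\Omega\|^2=\int d^dx\,d^dy\ \overline{u(x)}u(y)\,\langle[X_+^*(0,x),X_+(0,y)]\rangle\le c\|u\|_2^2.$$

This is (8b). The constant is uniform over almost local families with a common $E_*$.

Next put $T_z=[X(0,z),Y]$, so that

$$[X[u],Y[u']]=\int d^dz\ T_z[u(\cdot+z)u'].\tag{A2}$$

For each $n$, the family $(1+|z|)^nT_z$ is almost local. To approximate it in $\mathfrak A(O_r)$, use $0$ and (A1) when $r\le4|z|$. Otherwise replace $X$ and $Y$ by their approximants in $\mathfrak A(O_{r/2})$. The energy of $T_z\Omega$ is bounded independently of $z$, because $X$ and $Y$ are regular.

We can therefore apply (8a) and (8b) under the integral in (A2), with a factor $(1+|z|)^{-d-1}$ to spare. Writing

$$(T-\langle T\rangle)C\Omega=C(T-\langle T\rangle)\Omega+[T,C]\Omega$$

gives (8d). For (8c), use (A2) for the inner commutator. Each translate of its $T_z$ has a commutator with $X[u]$ of norm at most $c(1+|z|)^{-d-1}\|u\|_\infty$, and integration against $|u'(x+z)u''(x)|$ gives the bound. Finally, the smearing function in (A2) is concentrated wherever $u'$ is. This proves the separation statements for commutators.

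## Appendix B: Interpolating operators and bound states

The construction of $B$ is standard. Average a local operator over the Lorentz group with a smooth, compactly supported weight. The result $X$ is local. The one-particle component $\varphi$ of $X\Omega$ is smooth, because the group acts transitively on the mass shell. By cyclicity and covariance, $\varphi$ can be made nonzero at any prescribed momentum. Choose finitely many such $X_i$ with $\sum_i|\varphi_i|^2>0$ on $\operatorname{supp}\lambda$.

Let $\Sigma$ be the part of the shell over $\operatorname{supp}\lambda$. Differences of points of $\Sigma$ are spacelike or zero. Hence $\Sigma$ has a compact neighborhood $\Sigma'$ such that:

- $\Sigma'$ meets the spectrum only in the shell;
- $-\Sigma'$ misses the spectrum;
- $\Sigma'-\Sigma'$ meets the spectrum only at $0$.

Smear $X_i$ over spacetime with a Schwartz function whose Fourier transform is supported in $\Sigma'$ and equals $\lambda\overline{\varphi_i}/\sum_j|\varphi_j|^2$ on the shell. The sum over $i$ is a regular operator $B^*$. The three properties of $\Sigma'$ give the three relations in (2).

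For bound states we use a spectral filter, as is done for gapped lattice systems [18]. Let $e$ be an isolated eigenvalue of $H+V$ of finite multiplicity, with spectral projection $\Pi$. The vectors $\Pi X\Omega$ with $X$ local form a dense subspace of the range of $\Pi$, and hence fill it.

Write $\Pi=\int ds\,w(s)e^{is(H+V)}$ with $w$ a Schwartz function. Then $\Pi X\Omega=C\Omega$, where

$$C=\int ds\,w(s)\,e^{is(H+V)}e^{-isH}\,X(s,0).$$

For $|s|\le r/3$, replace $V$ by a self-adjoint approximant $V'\in\mathfrak A(O_{r/3})$. The Dyson series shows that the integrand then lies in $\mathfrak A(O_r)$ for large $r$, and that it changes by at most $|s\,w(s)|\,\|V-V'\|\,\|X\|$. The range $|s|>r/3$ contributes $O(r^{-\infty})$. So $C$ is almost local.

If $V_t=V$ for large $\pm t$, the solution of the Schrödinger equation that equals $e^{-iet}C\Omega$ at those times satisfies (5) with $C_t=e^{-iet}C$.
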